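\documentclass{article}

\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{algorithm,algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\LL}{\mathcal{L}}

\title{On Short Subwords and Unique Deletion Patterns in Levenshtein's Sequence Reconstruction Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a word of length $n$ is sent through $N$ deletion channels, no two of which delete the same set of coordinates. Junnila, Laihonen and Lehtil\"a found the least $N$ for which the set of output words always determines the transmitted word. We give a short, self-contained proof of their theorem. Their number of channels is just large enough for every subword of length $\lfloor n/2\rfloor+1$ to survive in some channel. By a classical argument, which we include, these subwords reveal how often each symbol occurs and in which order the occurrences lie.

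The proof treats all alphabets and all restrictions on the number of deletions at once. It also gives a decoder which uses the optimal number of channels and, for a fixed alphabet, runs in time $O(Nn)$.
\end{abstract}

\noindent\textbf{Keywords:} Levenshtein's Sequence Reconstruction, Deletion Errors, Error Patterns, Subwords, Decoding Algorithm.

\section{Introduction}\label{SecIntro}

In \emph{Levenshtein's sequence reconstruction problem} \cite{Lev1}, a word has to be recovered from several erroneous copies of it. This situation arises, for instance, when information is read from a DNA-memory. Traditionally, the copies are required to be pairwise different; for deletion errors in that setting, see \cite{Lev2,GY,PGK}. Junnila, Laihonen and Lehtil\"a \cite{JLL} require only that the \emph{error patterns} are pairwise different. This paper concerns their main theorem, which is about deletions. Insertions in the same model are treated in \cite{JLLP}.

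We write $[i,j]=\{i,i+1,\dots,j\}$ and $V_2(n,t)=\sum_{s=0}^t\binom{n}{s}$, where $\binom{n}{s}=0$ for $s>n$. The set of $q$-ary words of length $n$ is $\Z_q^n$, and $a^i$ is the word consisting of $i$ copies of the symbol $a$. A word $\bz$ is a \emph{subword} of $\bx$, written $\bz\preceq\bx$, if it results from deleting some (possibly no) symbols of $\bx$. Thus, the symbols of a subword need not be adjacent in $\bx$.

A \emph{deletion vector} $\bd\in\Z_2^n$ acts on $\bx\in\Z_q^n$ by removing the coordinates $i$ with $d_i=1$. The number of such coordinates is its \emph{weight}. The transmitted word $\bx$, which may be any word of $\Z_q^n$, passes through $N$ channels, and these apply $N$ distinct deletion vectors to it. The receiver knows $n$ and $q$ but not the vectors. In the \emph{non-multiset model} it gets the set $Y$ of output words, and in the \emph{multiset model} it also gets their multiplicities. The largest number of transmitted words consistent with one received (multi)set is denoted by $\LL$. The following is Theorem~6 of \cite{JLL}; we refer throughout to the arXiv version of that article.

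\begin{theorem}[\cite{JLL}]\label{ThmJLL}
Let $t\geq1$, $n\geq 2t+2$ and $q=2$. In both models we have $\LL=1$ if
\begin{enumerate}
\item[(i)] every channel deletes at most $t$ symbols and $N\geq V_2(n,t)-V_2(\lceil n/2\rceil-1,t)+1$, or
\item[(ii)] every channel deletes exactly $t$ symbols and $N\geq\binom{n}{t}-\binom{\lceil n/2\rceil-1}{t}+1$.
\end{enumerate}
\end{theorem}

It is also shown in \cite{JLL} that the theorem extends to $q>2$ and that both bounds are optimal in the non-multiset model. The proof of Theorem~\ref{ThmJLL} given there is the only one we know of. It takes two words with the same output set, constructs three families of deletion vectors from them, and analyses the size and the outputs of each family.

Our proof rests instead on a connection with an old result in combinatorics on words, usually attributed to Sch\"utzenberger and Simon: a word of length $n$ is determined, among the words of that length, by its set of subwords of length at most $\lfloor n/2\rfloor+1$. Subwords of the form $a^ib^j$ already suffice; see \cite[Chapter~6]{Lothaire} and the account in \cite{RR}. The same question is studied in \cite{Lev2}, and a short proof for binary words, using two subwords of total length $n+2$, can be found in \cite{CLR}. We do not use this result as a black box. It is proved in Steps~2 and~3 below, and the idea of those steps belongs to these earlier works. Our contribution is the observation that a single count reduces Theorem~\ref{ThmJLL} to this argument, so that no analysis of individual deletion vectors is needed.

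The paper is organized as follows. In Section~\ref{SecErrorPat}, we prove a slightly more general form of Theorem~\ref{ThmJLL} and then its optimality. In Section~\ref{SecDecoding}, we turn the proof into a decoding algorithm.

\section{Error patterns}\label{SecErrorPat}

To handle both parts of Theorem~\ref{ThmJLL} together, we fix any set $W\subseteq[0,n]$. A deletion vector is \emph{permitted} if its weight is in $W$, and the channels apply only permitted vectors. Put
$$k=\lfloor n/2\rfloor+1,\qquad m=n-k=\lceil n/2\rceil-1,\qquad M=\sum_{s\in W}\left(\binom{n}{s}-\binom{m}{s}\right).$$
Of the $\binom{n}{s}$ vectors of weight $s$, exactly $\binom{m}{s}$ leave $k$ given coordinates untouched. Hence, \emph{$M$ is the number of permitted vectors which delete at least one of $k$ given coordinates.}

\subsection{Deletion vectors}

Parts (i) and (ii) of Theorem~\ref{ThmJLL} are the cases $W=[0,t]$ and $W=\{t\}$ of the next theorem.

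\begin{theorem}\label{ThmMain}
Let $n\geq1$ and $q\geq2$. If $N\geq M+1$, then the set $Y$ of output words determines the transmitted word $\bx\in\Z_q^n$. In particular, $\LL=1$ in both models.
\end{theorem}

\begin{proof}
Call a word \emph{short} if its length is at most $k$.

\medskip\noindent\textbf{Step 1:} \emph{$Y$ determines the short subwords of $\bx$.}
A short subword of $\bx$ lies within some $k$ coordinates. As $N>M$, some channel deletes none of them. Conversely, every subword of an output word is a subword of $\bx$. So the short subwords of $\bx$ are exactly the short subwords of the words in $Y$.

\medskip\noindent\textbf{Step 2:} \emph{They determine the number $n_a$ of occurrences of each symbol $a$ in $\bx$.}
Testing the words $a,a^2,\dots,a^k$ gives $\min\{n_a,k\}$. As $2k>n$, at most one symbol has $n_a\geq k$, and its count follows from $\sum_a n_a=n$.

\medskip\noindent\textbf{Step 3:} \emph{They determine the order of these occurrences.}
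Let $a\neq b$, $i\in[1,n_a]$ and $j\in[1,n_b]$. The $i$th $a$ precedes the $j$th $b$ exactly when at least $n_b+1-j$ symbols $b$ follow it. This fact, and the same fact with the roles of the two occurrences exchanged, give
\begin{equation}\label{EqOrder}
\text{the $i$th $a$ precedes the $j$th $b$}\iff a^ib^{\,n_b+1-j}\preceq\bx\iff b^ja^{\,n_a+1-i}\not\preceq\bx.
\end{equation}
The two words tested here have total length $n_a+n_b+2\leq n+2$. So one of them is short, and it decides the order.

\medskip
We now know the symbols of $\bx$ and their order, that is, we know $\bx$.
\end{proof}

The next two remarks relate this proof to the earlier ones.

\begin{remark}
The two words in \eqref{EqOrder} are implicit in \cite{JLL}. The families $D_1$ and $D_2$ used there consist of the vectors which spare an occurrence of one of these words, with $i$ and $j$ taken at the first coordinate where two competing words differ. Claim~3 of \cite{JLL} corresponds to our sum of lengths. The saving comes from Step~1, after which deletion vectors are no longer needed. Claim~1 of \cite{JLL}, which has its own family of vectors and its own estimate, shrinks to Step~2. Claim~2, which follows how many zeroes and ones two different vectors delete on each side of a coordinate, is replaced by the transitivity of $\preceq$ and by \eqref{EqOrder}. Moreover, we need no competing word and no reduction from $q$-ary to binary words.
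\end{remark}

\begin{remark}
If $n=2t+2$ and $W=\{t\}$, then $M+1=\binom{n}{t}$, so $Y$ is the set of all subwords of $\bx$ of length $n/2+1$. Thus, Theorem~\ref{ThmJLL} contains the theorem of Sch\"utzenberger and Simon for binary words of even length $n\geq4$, and every proof of the former also proves the latter. All that our proof adds to the classical argument is Step~1.
\end{remark}

\subsection{Extremal wordpairs}

For completeness, we also show that $M+1$ cannot be lowered in the non-multiset model. For $W=[0,t]$ and $W=\{t\}$ this is Theorem~7 of \cite{JLL}, and we use the same pair of words.

\begin{theorem}\label{ThmTight}
Let $n\geq2$, $q\geq2$ and $1\leq N\leq M$. Then $\bx=0^m10^{k-1}$ and $\bx'=0^{m+1}10^{k-2}$ can produce the same set of output words in $N$ channels.
\end{theorem}

\begin{proof}
Let $Z$ be the set of common subwords of $\bx$ and $\bx'$ whose length is $n-s$ for some $s\in W$. Deleting one of the last $k$ coordinates of $\bx$, or one of the first $m+2\geq k$ coordinates of $\bx'$, leaves $0^{n-1}$ or $0^m10^{k-2}$. Both are common subwords of $\bx$ and $\bx'$, and further deletions preserve this property. Hence, each of $\bx$ and $\bx'$ has at least $M$ permitted vectors whose output lies in $Z$.

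Choose $Y\subseteq Z$ with $|Y|=\min\{N,|Z|\}$. For each of the two inputs, take one vector producing each word of $Y$. If this gives fewer than $N$ vectors, then $Y=Z$, and we add further permitted vectors with output in $Z$ until there are $N$. Both inputs then have the output set $Y$.
\end{proof}

\section{Decoding}\label{SecDecoding}

In this section, we assume that $N\geq M+1$ and show that all the subword tests in the proof of Theorem~\ref{ThmMain} can be carried out quickly. The general scheme of counting the symbols and then merging them by subword tests is known from reconstruction by queries; see \cite[Section~3]{RR}. Here, only short words may be tested.

For $a\neq b$ and $i\in[1,n_a]$, let $R(a,b,i)$ be the largest number of symbols $b$ after the $i$th $a$ in a word of $Y$. We set $R(a,b,i)=0$ if no word of $Y$ has $i$ symbols $a$. For $r\geq1$, the word $a^ib^r$ is a subword of some output word if and only if $R(a,b,i)\geq r$. Therefore, by Step~1 and \eqref{EqOrder},
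\begin{equation}\label{EqRule}
\text{the $i$th $a$ precedes the $j$th $b$}\iff
\begin{cases}
R(a,b,i)>n_b-j, & \text{if } i+n_b+1-j\leq k,\\
R(b,a,j)\leq n_a-i, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{algorithm}[ht]
\caption{Decoding from distinct deletion vectors}\label{AlgDecode}
\begin{algorithmic}[1]
\Require The output set $Y$ of at least $M+1$ distinct permitted deletion vectors
\Ensure The transmitted word
\State For each symbol $a$, let $n_a$ be the largest number of symbols $a$ in a word of $Y$
\State If $n_a\geq k$ for some $a$, replace $n_a$ by $n-\sum_{b\neq a}n_b$
\State Compute the table $R$
\State Let $\bc$ be the empty word and let $i_a=1$ for each symbol $a$
\For{$h=1,\dots,n$}
\State Among the symbols $a$ with $i_a\leq n_a$, find by \eqref{EqRule} the one whose $i_a$th occurrence is first
\State Append this $a$ to $\bc$ and increase $i_a$ by one
\EndFor
\State \Return $\bc$
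\end{algorithmic}
\end{algorithm}

\begin{proposition}
Algorithm~\ref{AlgDecode} returns $\bx$ after $O(qn|Y|)$ operations on symbols and counters.
\end{proposition}

\begin{proof}
By Step~1, the value found in Line~1 is the true count if the true count is less than $k$, and it is at least $k$ otherwise. The latter happens for at most one symbol, so all counts are correct after Line~2. If $\bc$ is a proper prefix of $\bx$, then the next symbol of $\bx$ is the earliest occurrence not yet used. Line~6 finds it by \eqref{EqRule}. By induction, the algorithm returns $\bx$.

The table $R$ has $(q-1)n$ entries. To fill it, we count the symbols of each $\by\in Y$ and then scan $\by$, keeping track of how many copies of each symbol have been passed and how many remain. Each coordinate updates $q-1$ entries. Thus, Lines~1--3 take $O(qn|Y|)$ operations. Each of the $n$ rounds of the loop applies \eqref{EqRule} at most $q-1$ times, so the rest takes $O(qn)$ operations.
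\end{proof}

We finish by illustrating the tests on a small instance.

\begin{example}
Let $q=2$, $n=6$ and $W=\{1\}$, so that $k=4$ and $M=4$. Suppose that five channels give $Y=\{11010,11110,11100\}$. The word $00$ is a subword of an output word but $000$ is not. Hence, $n_0=2$ and $n_1=4$. Three applications of \eqref{EqOrder} now suffice.
\begin{enumerate}
\item No output word has the subword $011$, so the first $0$ follows the third $1$.
\item We have $01\preceq 11010$, so the first $0$ precedes the fourth $1$.
\item No output word has the subword $001$, so the second $0$ follows the fourth $1$.
\end{enumerate}
Therefore, $\bx=111010$.
\end{example}

\begin{thebibliography}{9}

\bibitem{Lev1}
V.~I. Levenshtein, ``Efficient reconstruction of sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~1, pp.~2--22, 2001.

\bibitem{Lev2}
V.~I. Levenshtein, ``Efficient reconstruction of sequences from their subsequences or supersequences,'' \emph{J. Combin. Theory Ser. A}, vol.~93, no.~2, pp.~310--332, 2001.

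\bibitem{GY}
R.~Gabrys and E.~Yaakobi, ``Sequence reconstruction over the deletion channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~2924--2931, 2018.

\bibitem{PGK}
V.~L.~P. Pham, K.~Goyal, and H.~M. Kiah, ``Sequence reconstruction problem for deletion channels: A complete asymptotic solution,'' arXiv:2111.04255, 2021.

\bibitem{JLL}
V.~Junnila, T.~Laihonen, and T.~Lehtil\"a, ``On unique error patterns in the Levenshtein's sequence reconstruction model,'' \emph{IEEE Trans. Inf. Theory}, 2025, doi:10.1109/TIT.2025.3568068; arXiv:2406.14125.

\bibitem{JLLP}
V.~Junnila, T.~Laihonen, T.~Lehtil\"a, and P.~Padavu Devaraj, ``Unique insertion error patterns in Levenshtein's reconstruction problem,'' arXiv:2607.06181, 2026.

\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on Words}. Addison-Wesley, 1983. Chapter~6, ``Subwords,'' by J.~Sakarovitch and I.~Simon.

\bibitem{RR}
G.~Richomme and M.~Rosenfeld, ``Reconstructing words using queries on subwords or factors,'' arXiv:2301.01571, 2023.

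\bibitem{CLR}
M.~Crochemore, T.~Lecroq, and W.~Rytter, ``25 additional problems -- Extension to the book `125 Problems in Text Algorithms','' arXiv:2507.05770, 2025. Problem ``Computing short distinguishing subsequence.''

\end{thebibliography}

\end{document}
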